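\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\RGB}{RGB}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Squarefree initial ideals for gap-free graphs]{A short proof that toric ideals of gap-free graphs have squarefree initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of D'Al\`i's theorem that the toric ideal of a gap-free graph has a squarefree lexicographic initial ideal. The proof uses one Euler tour and one perfect matching, needs no description of primitive walks, and applies to a larger family of lexicographic orders. Moreover, we show that for any graph and any term order, if the initial ideal is squarefree then the reduced Gr\"obner basis consists of circuits. Finally, we recover D'Al\`i's doubly squarefree Gr\"obner basis for graphs with chordal complement.
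\end{abstract}

\maketitle

\section{Introduction}

The relations among the edges of a graph form an ideal whose algebraic behaviour can often be read from the cycles of the graph. For background we refer to the books by Sturmfels \cite{Sturmfels} and by Herzog and Hibi \cite{HerzogHibi}.

To a finite simple graph $G$ and a field $K$ one attaches:
\begin{itemize}
\item the \emph{edge ring} $K[G]$, generated by the monomials $x_ax_b$ with $\{a,b\}$ an edge of $G$;
\item the \emph{toric ideal} $I_G$ of polynomial relations among these monomials.
\end{itemize}
Squarefree initial ideals of $I_G$ correspond to regular unimodular triangulations of the edge polytope, and their existence forces $K[G]$ to be normal and Cohen--Macaulay. Pairs of vertex-disjoint odd cycles govern these questions. They decide normality, by work of Ohsugi and Hibi \cite{OHPolytopes} and of Simis, Vasconcelos and Villarreal \cite{SVV}. Ohsugi \cite[Theorem 3.5]{Ohsugi} characterized the existence of a regular unimodular triangulation by linear inequalities attached to such pairs; see Hamano \cite{Hamano} for an account of this criterion and for sufficient conditions derived from it.

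A graph is \emph{gap-free} if, whenever $e$ and $e'$ are disjoint edges, some edge joins an endpoint of $e$ to an endpoint of $e'$. D'Al\`i \cite[Theorem 3.9 and Remark 3.10]{DAli} proved that for such a graph certain explicit lexicographic orders give a squarefree initial ideal of $I_G$ and a reduced Gr\"obner basis made of circuits. His proof describes the primitive walks of $G$, establishes a lemma for shortcutting them, and then splits into cases according to the position of the largest edge in a bow-tie and the length of the path joining its two cycles.

Our aim is a simpler proof of this result (Theorem \ref{main}). Instead of reducing every primitive walk, we show that the square of a standard monomial is standard. The only possible obstruction is the product of all the edges of two disjoint odd cycles (Lemma \ref{squares}), and this product is larger than the square of a suitable perfect matching (Lemma \ref{matching}). No connecting path appears, so the case analysis disappears. It also turns out that edges with the same smaller endpoint may be ordered arbitrarily.

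The statement about circuits is then a consequence of squarefreeness alone, for every graph and every term order (Proposition \ref{automatic}). We have not found this in the literature; the closest results we know, due to Mart\'inez-Bernal and Villarreal \cite{MBV} and to Ohsugi and Hibi \cite{OHCircuits}, concern generation by circuits. The same tools give D'Al\`i's companion theorem on graphs with chordal complement (Theorem \ref{chordal}).

Several ingredients are borrowed. Lemma \ref{squares} is a monomial form of the sufficiency part of Ohsugi's criterion, which we prove directly and without triangulations. Rounding half-integral edge weights along closed trails, and trading two linked odd cycles for a matching, go back to Fulkerson, Hoffman and McAndrew \cite{FHM} and underlie \cite{OHPolytopes, SVV}. The choice of the edge $e'$ in the proof of Theorem \ref{main} comes from the first case of D'Al\`i's proof, and the walk closing the proof of Theorem \ref{chordal} is an instance of his shortcut \cite[Lemma 3.5]{DAli}. No result of \cite{DAli} is assumed in our proofs.

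\section{Notation and known facts}

Let $G$ be a finite simple graph. The ideal $I_G$ is the kernel of
\[
\pi\colon K[y_e : e\in E(G)]\longrightarrow K[x_a : a\in V(G)],\qquad y_{\{a,b\}}\longmapsto x_ax_b .
\]
If $F$ is a set of edges or a subgraph, $y_F$ denotes the product of the variables of its edges. The \emph{support} $\supp(u)$ of a monomial $u$ is the set of edges whose variables divide $u$. The \emph{fibre} of $u$ is the set of monomials with the same image under $\pi$; they all have the same degree.

Fix a term order $\tau$, written $\prec$. We abbreviate $y_e\prec y_f$ to $e\prec f$. A monomial is \emph{standard} if it does not lie in $\ini_\tau(I_G)$; thus divisors of standard monomials are standard. Since $I_G$ is spanned by differences of monomials in a common fibre \cite[Lemma 4.1]{Sturmfels},
\begin{center}
\emph{a monomial is standard if and only if it is the least in its fibre.}
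\end{center}
The reduced Gr\"obner basis $\RGB_\tau(I_G)$ consists of the binomials $u-v$, where $u$ is a minimal monomial generator of $\ini_\tau(I_G)$ and $v$ is the standard monomial in its fibre. The minimality of $u$ makes $u$ and $v$ coprime.

If $\Gamma$ is a closed walk of even length, the product of the variables of its odd-numbered edges and that of its even-numbered edges lie in one fibre. Their difference is denoted by $b_\Gamma$. We also use Euler's theorem: a connected graph with all degrees even has a closed walk using each edge exactly once, and is an edge-disjoint union of cycles.

Nothing else is needed for the squarefreeness of the initial ideal. The next two facts serve only for the statements about Gr\"obner bases. A \emph{circuit} is an irreducible binomial of $I_G$ whose set of variables is inclusion-minimal among the nonzero binomials of $I_G$.

\begin{prop}[{\cite[Lemma 4.10]{Sturmfels}}]\label{conformal}
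If $u-v\in I_G$, with $u\neq v$ coprime monomials, then there is a circuit $u'-v'$ with $\supp(u')\subseteq\supp(u)$ and $\supp(v')\subseteq\supp(v)$.
\end{prop}

\begin{prop}[Villarreal \cite{Villarreal}]\label{circuits}
Up to sign, the circuits of $I_G$ are the binomials $b_\Gamma$ with $\Gamma$ of one of the following types:
\begin{enumerate}
\item an even cycle;
\item two odd cycles sharing exactly one vertex, traversed in turn;
\item $(C_1,p,C_2,-p)$, where $C_1$ and $C_2$ are vertex-disjoint odd cycles, $p$ is a path from $C_1$ to $C_2$ meeting them only at its ends, and $-p$ is $p$ reversed.
\end{enumerate}
\end{prop}

In type (3) the graph $C_1\cup p\cup C_2$ is called a \emph{bow-tie}. The variables of the edges of $p$ occur squared in $b_\Gamma$. All other variables of a circuit, of any type, occur to the first power.

Finally, $e_1,\dots,e_m$ is a \emph{linear quotient ordering} of $E(G)$ if the colon ideal $(\pi(y_{e_1}),\dots,\pi(y_{e_{i-1}})):\pi(y_{e_i})$ of $K[x_a : a\in V(G)]$ is generated by variables for each $i>1$. By theorems of Fr\"oberg \cite{Froberg} and of Herzog, Hibi and Zheng \cite{HHZ}, such an ordering exists exactly when the complement of $G$ is chordal.

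\section{Results}

The first two lemmas hold for an arbitrary graph $G$.

\begin{lemma}\label{squares}
Let $\tau$ be a term order such that $y_{C_1}y_{C_2}$ is nonstandard for all vertex-disjoint odd cycles $C_1$, $C_2$ of $G$. Then $\ini_\tau(I_G)$ is squarefree.
\end{lemma}

\begin{proof}
It suffices to show that $u^2$ is standard whenever $u$ is. Indeed, if $y_e^2w$ were a minimal generator of $\ini_\tau(I_G)$, then $y_ew$ would be standard and its square would not.

Let $u$ be standard and let $v$ be the standard monomial in the fibre of $u^2$. Write $v=s^2y_F$, with $s$ a monomial and $F$ a set of edges. From $\pi(s)^2\pi(y_F)=\pi(u)^2$ we see that $|F|$ is even and that every vertex has even degree in $F$.

Suppose that $F\neq\emptyset$, and consider the connected components of the graph formed by its edges.
\begin{itemize}
\item Suppose some component $H$ has an even number of edges. Taking alternate edges of an Euler tour gives $y_H=ww'$, with $w\succ w'$ in one fibre. Then $y_H\succ (w')^2$, again in one fibre, so $y_H$ is nonstandard.
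\item Otherwise, since $|F|$ is even, there are two components with an odd number of edges. Each is an edge-disjoint union of cycles, so each contains an odd cycle. These two cycles give a nonstandard monomial $y_{C_1}y_{C_2}$.
\end{itemize}
In both cases $v$ has a nonstandard divisor, which is impossible. Hence $v=s^2$ and $\pi(s)=\pi(u)$. As $u$ is standard, $u\preceq s$. Thus $u^2\preceq v$, and so $u^2=v$ is standard.
\end{proof}

\begin{lemma}\label{matching}
Let $\tau$ be lexicographic, let $C_1$, $C_2$ be vertex-disjoint odd cycles, and suppose that the largest edge $e$ of $C_1\cup C_2$ lies in $C_1$. If some edge $g\prec e$ joins an endpoint of $e$ to a vertex of $C_2$, then $y_{C_1}y_{C_2}$ is nonstandard.
\end{lemma}

\begin{proof}
Deleting the endpoints of $g$ from the two cycles leaves two paths, each with an even number of vertices. Their perfect matchings, together with $g$, form a perfect matching $M$ of $V(C_1)\cup V(C_2)$, and $\pi(y_M^2)=\pi(y_{C_1}y_{C_2})$. Since $e$ meets $g$, it is not in $M$. Hence every edge of $M$ is smaller than $e$, and $y_M^2\prec y_{C_1}y_{C_2}$.
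\end{proof}

\begin{thm}\label{main}
Let $G$ be gap-free, fix a total order $<$ on its vertices, and let $\tau$ be any lexicographic order such that
\begin{equation}\label{order}
\min e<\min f\quad\Longrightarrow\quad e\prec f\qquad(e,f\in E(G)).
\end{equation}
Then $\ini_\tau(I_G)$ is squarefree. Moreover, $\RGB_\tau(I_G)$ consists of circuits.
\end{thm}

\begin{proof}
Let $C_1$, $C_2$ be vertex-disjoint odd cycles. Let $e$ be their largest edge, say $e\in C_1$, and put $a=\min e$. Every edge of $C_2$ is smaller than $e$ and avoids $a$, so by \eqref{order} it has an endpoint below $a$. If every edge of $C_2$ had exactly one such endpoint, $C_2$ would be bipartite. Hence some edge $e'$ of $C_2$ has both endpoints below $a$.

As $G$ is gap-free, some edge $g$ joins $e$ to $e'$. Then $\min g<a$, so $g\prec e$. By Lemma \ref{matching} the monomial $y_{C_1}y_{C_2}$ is nonstandard, and by Lemma \ref{squares} the initial ideal is squarefree. The last assertion follows from Proposition \ref{automatic} below.
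\end{proof}

\begin{rem}
In \cite[Theorem 3.9]{DAli} the edges are ranked by comparing the monomials $x_ax_b$ in an arbitrary graded reverse lexicographic order, and $\tau$ is the lexicographic order given by this ranking. Such a ranking compares the smaller endpoints first, so it satisfies \eqref{order}. Theorem \ref{main} therefore covers all the orders considered there.
\end{rem}

\begin{prop}\label{automatic}
Let $G$ be any graph and $\tau$ any term order such that $\ini_\tau(I_G)$ is squarefree. Then every element of $\RGB_\tau(I_G)$ is a circuit. In those of type \textup{(3)}, the path $p$ is a single edge, whose variable occurs in the trailing term.
\end{prop}

\begin{proof}
Let $u-v\in\RGB_\tau(I_G)$, with leading term $u$; note that $u$ is squarefree. Call the edges of $\supp(u)$ black and those of $\supp(v)$ red. We claim:
\begin{itemize}
\item[$(*)$] if $0\neq u'-v'\in I_G$, where the monomial $u'$ involves only black edges and the monomial $v'$ only red ones, then $v'$ is standard and $u'$ involves every black edge.
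\end{itemize}
Indeed, $v'$ divides a power of $v$, so it is standard because $\ini_\tau(I_G)$ is radical. Hence $u'$ lies in $\ini_\tau(I_G)$, and so does $y_{\supp(u')}$. The latter divides the minimal generator $u$, so it equals $u$.

Now take a circuit $u'-v'$ as in Proposition \ref{conformal}. If $u'$ is squarefree, then $(*)$ gives $u'=u$. Then $v'=v$, since both are standard and lie in one fibre. So $u-v$ is a circuit.

Suppose that $u'$ is not squarefree. Then the circuit comes from a walk $(C_1,p,C_2,-p)$ along which the colours alternate, and $p$ contains a black edge. Let $a\in C_1$ and $b\in C_2$ be the ends of $p$. By $(*)$, $u$ is the product of the black edges of the bow-tie. The product $r$ of its red edges, each taken once, divides $v$. Every vertex of the bow-tie other than $a$ and $b$ lies on one black and one red edge of it. At each of $a$ and $b$, the two cycle edges have one colour and the edge of $p$ has the other. Therefore
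\[
\pi(v/r)=\pi(u)/\pi(r)=x_a^{\pm1}x_b^{\pm1},
\]
where an exponent is $+1$ exactly when the cycle edges at that vertex are black. Since $v/r$ is a monomial, both exponents are $+1$ and $v/r=y_{\{a,b\}}$. So $\{a,b\}$ is a red edge, and the colours alternate along $(C_1,\{a,b\},C_2,\{b,a\})$. This walk misses the black edge of $p$, contradicting $(*)$.

Finally, if $u-v$ is of type (3), then $p$ has no black edge, because $u$ is squarefree. As the colours alternate, $p$ is a single red edge.
\end{proof}

We now recover \cite[Theorem 3.6]{DAli}, which applies to every graph with chordal complement.

\begin{thm}\label{chordal}
Let $e_1,\dots,e_m$ be a linear quotient ordering of $E(G)$, and let $\tau$ be the lexicographic order with $e_1\prec\dots\prec e_m$. Then $\RGB_\tau(I_G)$ consists of circuits in which both monomials are squarefree.
\end{thm}

\begin{proof}
Let $e'\prec e$ be disjoint edges. The colon ideal at $e$ contains $\pi(y_{e'})$, hence $x_d$ for some $d\in e'$. So $x_d\,\pi(y_e)$ is divisible by $\pi(y_g)$ for some edge $g\prec e$, and necessarily $g=\{c,d\}$ with $c\in e$. Thus any two disjoint edges $e'\prec e$ are joined by an edge $g\prec e$. By Lemmas \ref{matching} and \ref{squares} the initial ideal is squarefree, and Proposition \ref{automatic} applies.

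It remains to exclude an element $u-v$ of type (3), coming from a walk $(C_1,\{a,b\},C_2,\{b,a\})$ with $a\in C_1$ and $b\in C_2$. Colour the edges as before, so that $\{a,b\}$ is red and the cycle edges at $a$ and $b$ are black. The largest edge $e$ of the bow-tie is black because $u\succ v$; say $e\in C_1$. Choose an edge $e'$ of $C_2$ avoiding $b$, and an edge $g=\{c,d\}\prec e$ with $c\in e$ and $d\in e'$. Colour $g$ red.

Leave $c$ through $e$ and follow $C_1$ until arriving at $a$ (going all the way round if $c=a$). Cross to $b$, follow $C_2$ in the direction that reaches $d$ through a black edge, and return to $c$ through $g$. The colours alternate along this closed walk. Its black monomial $u'$ is divisible by $y_e$, while all its red edges are smaller than $e$, so $u'$ is nonstandard. But the walk repeats no edge and uses only one of the two black edges at $b$. Hence $u'$ properly divides the minimal generator $u$, a contradiction.
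\end{proof}

\begin{rem}
Circuits of type (3) do occur in Theorem \ref{main}. Consider the gap-free graph of \cite[Remark 3.11]{DAli}, with edges
\[
12\succ13\succ23\succ14\succ34\succ15\succ45\succ26\succ36\succ56
\]
and with the vertices ordered so that $1$ is the largest and $6$ the smallest. For the triangles $C_1=236$ and $C_2=145$, the proof of Theorem \ref{main} gives $e=23$, $e'=45$, $g=34$ and $M=\{34,26,15\}$. Then
\[
y_{C_1}y_{C_2}-y_M^2=y_{26}\,y_{15}\,\bigl(y_{23}\,y_{36}\,y_{14}\,y_{45}-y_{34}^2\,y_{26}\,y_{15}\bigr).
\]
The binomial in parentheses is the one element with a nonsquarefree term in the reduced Gr\"obner basis computed there.
\end{rem}

\end{document}
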